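# Folding and maximal locally finite subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunwoody showed that a finitely generated inaccessible group contains an infinite locally finite subgroup. We show that it contains an infinite ascending chain of finite subgroups, each of which is the intersection of two maximal locally finite subgroups. If such chains have at most $h$ terms in a $d$-generator group, then a reduced splitting over finite groups has fewer than $6\cdot 2^h d$ edges, which is optimal up to a constant factor. One application is that every finitely generated linear group, in any characteristic, is accessible. We also determine exactly which chain lengths can occur for the edge groups of a reduced splitting of a $d$-generator group.

## 1 Introduction

Folding changes one action on a tree into another by small steps, whose effect on edge stabilizers can be followed. The method is due to Stallings [14] and to Bestvina and Feighn [1]. Dunwoody [5] extended it so that the acting group may change, and applied it to splittings over finite subgroups. In this paper his two results on such splittings are strengthened.

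A finitely generated group $G$ is *accessible* if it acts on a tree with finite edge stabilizers so that every vertex stabilizer has at most one end. This holds if $G$ is finitely presented [3], or if its finite subgroups have bounded order [10]. It fails in general [4], even for residually finite groups [17]. Theorem 3.5 of [5] says that an inaccessible group contains an infinite locally finite subgroup.

We will see in Theorem 5.2 that no condition on the isomorphism types of the finite subgroups can improve on this. Much more can be said, however, about how these subgroups lie in $G$. Our main result, Theorem 3.8, is that *a finitely generated inaccessible group has an infinite chain of finite subgroups $H_1<H_2<\cdots$, each of which is the intersection of two maximal locally finite subgroups.* Moreover each $H_i$ lies in a finite group containing an element $k_i$ such that $k_ix$ has infinite order for all but finitely many $x\in\bigcup_j H_j$.

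There is a quantitative form. Let $d(G)$ be the least number of generators of $G$. If chains of this kind have at most $h$ terms, then a reduced $G$-tree with finite edge stabilizers has at most $(6\cdot2^h-2)d(G)$ orbits of edges (Theorem 3.6). The closest earlier bounds are those of Weidmann [16] and Hill [8], which also allow acylindrical actions. Weidmann bounds the orders of the subgroups concerned. Hill bounds the length of chains in a family of subgroups, and for finitely generated groups his family must be closed under taking subgroups. For other families he assumes that $G$ is finitely presented and that the edge stabilizers are closed with respect to the family. Our family is not closed under taking subgroups, and edge stabilizers need not belong to it.

The difference matters for linear groups. In characteristic zero a finitely generated linear group is virtually torsion-free, and so is accessible. In characteristic $p$ it may contain an infinite elementary abelian subgroup, and then the criteria of [5] and [10] do not apply. We show that *every finitely generated linear group is accessible*, and that a reduced splitting of $G\le GL_n(F)$ over finite groups has at most $c(n)d(G)$ edges, whatever the field $F$ (Theorem 4.1). As far as we know this is new.

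Improving an inequality of Linnell [10], Dunwoody [5, Theorem 2.3] showed that $\sum 1/|G_e|\le d(G)$ for a reduced $G$-tree with finite edge stabilizers, the sum being over the orbits of edges. Let $l(H)$ be the greatest length $l$ of a chain $1=H_0<\dots<H_l=H$, so that $2^{l(H)}\le|H|$. If $G$ is not free, we obtain
$$\sum 2^{-l(G_e)}\le d(G)-1 .$$
Weights of this kind occur in [16] and [8], and the inequality is close to what the arguments there give. We show that it is the only restriction on the numbers $l(G_e)$ (Theorem 5.1).

The main new idea is as follows. If the stabilizer of an edge is a maximal finite subgroup of the stabilizer of one of its ends, then folding cannot enlarge it. With the help of such edges, any edge can be traded for one whose stabilizer is an intersection of two maximal locally finite subgroups. We make this trade every time a fold enlarges an edge group. The proofs do not rely on the results of [5].

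## 2 Folding

Throughout, $G$ is finitely generated. We use standard facts about actions on trees from [2] and [13].

Actions on graphs have no inversions. A *$G$-map* of graphs sends vertices to vertices and edges to edges, preserves incidence, and commutes with $G$. A $G$-graph is *cofinite* if it has finitely many orbits of vertices and edges. A $G$-tree is *reduced* if $G_e\ne G_v$ whenever $v$ is an end of an edge $e$ whose ends lie in different orbits. A reduced tree is minimal, since the stabilizer of a vertex outside an invariant subtree fixes the first edge towards that subtree. A minimal tree is cofinite.

We fold $G$-graphs instead of trees, so that the vertex morphisms of [5] are not needed. The forests below correspond to the compressing forests of [5], the decorations of [16] and the forests of influence of [8]. Lemma 2.1 is a version of the case analysis in those papers.

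Let $Y$ be a connected cofinite $G$-graph with finite edge stabilizers. A *rooted forest* in $Y$ is a $G$-invariant forest $F$ containing every vertex, together with a $G$-invariant set of *roots*, one in each component of $F$. The *root path* of a vertex $y$ is the path in $F$ from $y$ to a root, and its length is the *depth* of $y$. The group $G_y$ fixes this path. If $y$ is not a root, let $p(y)$ be the first edge of the path. Then $G_y=G_{p(y)}$, and so $G_y$ is finite. Conversely, an equivariant choice of an edge $p(y)$ at each non-root $y$ gives a rooted forest, provided that following these edges always leads to a root.

The *list* of $F$ is the family of stabilizers of the edges outside $F$, one from each orbit, each taken up to conjugacy. A *successor* of a list is obtained by deleting one term $H$ and inserting at most two finite groups, each of which properly contains $H$.

We use three operations on rooted forests.

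**(1) Promotion.** If $y$ is not a root, make the vertices of $Gy$ roots and remove $Gp(y)$ from $F$. This adds $G_y$ to the list.

**(2) Exchange.** Let $e\notin F$ have ends $x,y$. Suppose that $y$ is not a root, that $G_y=G_e$, and that the root path of $x$ misses $Gy$. Redefining $p(gy)=ge$ gives a rooted forest which contains $e$ and has the same roots and the same list.

**(3) Gluing.** If we equivariantly identify roots with roots, and identify or delete edges outside $F$, then the image of $F$ is a rooted forest.

**Lemma 2.1** *Let $\Delta$ be a $G$-graph with no loops and with finite edge stabilizers. Let $Y$ be a connected cofinite $G$-graph with a rooted forest. Then any $G$-map $f\colon Y\to\Delta$ factors as*
$$Y=Y_0\to Y_1\to\dots\to Y_m\to\Delta ,$$
*where the last map is an immersion and the others are surjective $G$-maps. The $Y_i$ can be given rooted forests so that roots map to roots, and so that the list of $Y_{i+1}$ is either the list of $Y_i$ or a successor of it.*

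**Proof** Suppose that $f$ is not an immersion. We construct $Y_1$.

**Case 1** *Some edge $e$, with ends $x,y$, has $G_e\ne K$, where $K=G_x\cap G_{f(e)}$.*

Form $Y_1$ by identifying $ge$ with $gke$, and $gy$ with $gky$, for all $g\in G$ and $k\in K$.

If $e\in F$, then $e=p(y)$, because $G_e\neq G_x$. The orbits $Ge$ and $Gy$ are both replaced by $G/K$, and the function $p$ and the depth pass to $Y_1$. We get a rooted forest with the same list.

Let $e\notin F$. Suppose first that $y$ is not a root and $G_y=G_e$. Every vertex on the root path of $x$ is fixed by $K$, so none lies in $Gy$. An exchange therefore returns us to the previous paragraph. Otherwise, promote $y$ if it is not a root, and apply (3). In the list, $G_e$ is replaced by $K$, and also by $G_y$ if $y$ was promoted. This is a successor.

**Case 2** *$G_e=G_x\cap G_{f(e)}$ whenever $x$ is an end of $e$.*

There are distinct edges $e_1,e_2$, with ends $x,y_1$ and $x,y_2$, such that $f(e_1)=f(e_2)$. They have the same stabilizer $H$. They lie in different orbits, for if $ge_1=e_2$ then $g$ fixes $f(e_1)$, hence fixes $x$, and so lies in $G_{e_1}$. Form $Y_1$ by identifying $ge_1$ with $ge_2$, and $gy_1$ with $gy_2$, for all $g\in G$.

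We do this in two steps. Number the edges so that $e_1\in F$ if $e_2\in F$. First slide each $ge_2$ along $ge_1$, so that $e_2$ becomes an edge $e_0$ joining $y_1$ to $y_2$, with stabilizer $H$. Put $e_0$ in the forest if and only if $e_2$ was in it. The result is a rooted forest with the same list: when $e_2\in F$, the old and new subgraphs agree after the forest $Ge_1$ is contracted.

It remains to contract $Ge_0$. If $e_0$ is in the forest, contraction gives a rooted forest with the same list. If not, there are three possibilities.

- The vertices $y_1,y_2$ lie in one orbit. Promote them if necessary, and contract using (3). The term $H$ is deleted, and at most one term $G_{y_1}\ge H$ is inserted.

- They lie in different orbits, and at least one is a non-root with stabilizer $H$. Let $y_1$ be a deepest such. If the root path of $y_2$ met $Gy_1$, then $y_2$ would be a deeper non-root, with $H\le G_{y_2}$ and $|G_{y_2}|\le |H|$, contrary to this choice. So an exchange puts $e_0$ in the forest.

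- Each $y_i$ is a root or has $G_{y_i}\ne H$. Promote the non-roots and contract using (3). The new list is a successor.

Case 2 lowers the number of orbits of edges. Case 1 preserves this number and enlarges an edge stabilizer, within the finite stabilizer of its image in $\Delta$. So the process stops. □

If $\Delta$ is a reduced tree, then $Y_m=\Delta$, since a connected graph immersed in a tree is embedded and $\Delta$ is minimal. The forest of $Y_m$ then has no edges, because the ends of $p(y)$ have different depths and $G_{p(y)}=G_y$. Thus *the final list is the list of edge stabilizers of $\Delta$.*

**Theorem 2.2** *Let $G$ be a group which is generated by $d$ elements and is not free. If $T$ is a reduced $G$-tree with finite edge stabilizers, then*
$$\sum_{e\in G\backslash ET}2^{-l(G_e)}\le d-1 .$$

**Proof** We may assume that $T$ has an edge. Then a subdivision of the Cayley graph has a $G$-map to $T$. The action on this graph is free, and the quotient has first Betti number $d$.

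Make identifications as in Case 2. As long as $y_1$ and $y_2$ lie in different orbits, the action stays free and the Betti number stays $d$. Since $G$ does not act freely on $T$, at some stage $y_1$ and $y_2$ lie in the same orbit. After this identification the quotient has Betti number $d-1$, and all stabilizers are trivial except possibly those of the vertices in the image of $Gy_1$.

Take these vertices as roots, and take the preimage of a maximal subtree of the quotient as the forest. Its list consists of $d-1$ trivial groups. Now apply Lemma 2.1. Passing to a successor does not increase $\sum 2^{-l(H)}$. □

## 3 Splitting sequences

A *splitting sequence* is a sequence $T_0,T_1,\dots$ of minimal $G$-trees with finite edge stabilizers, in which $T_n$ is obtained from $T_{n+1}$ by contracting orbits of edges (possibly none). A vertex is *essential* if its stabilizer fixes no edge. The sequence is *unbounded* if there is no bound on the number of orbits of essential vertices of $T_n$.

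**Lemma 3.1** *An inaccessible group has an unbounded splitting sequence.*

**Proof** By Stallings' theorem on ends, an inaccessible group splits nontrivially over a finite subgroup. The vertex groups are finitely generated, and at least one is inaccessible. Let $T_0$ be a point $v_0$. Given a vertex $v_n$ of $T_n$ with inaccessible stabilizer, obtain $T_{n+1}$ by blowing up the orbit of $v_n$ using such a splitting. Let $v_{n+1}$ be a new vertex with inaccessible stabilizer.

The Betti number of $G\backslash T_n$ is at most $d(G)$. So for large $n$ the splitting is an amalgam $G_{v_n}=A_n*_{C_n}G_{v_{n+1}}$. The new vertex $w_n$ with stabilizer $A_n$ is never blown up afterwards.

Let $\sigma_n$ be the sum of the orders of the stabilizers of the edges at $v_n$, taking one edge from each $G_{v_n}$-orbit. If $w_n$ is not essential, then an old edge with stabilizer $A_n$ has been attached to $w_n$, and so
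$$\sigma_{n+1}\le\sigma_n-|A_n|+|C_n|<\sigma_n .$$
This cannot happen for all large $n$. Hence infinitely many $w_n$ are essential. □

In [5] inaccessibility is defined by a splitting sequence of reduced trees with unboundedly many orbits of vertices. Such a sequence is also unbounded in our sense. Indeed an inessential vertex of a reduced tree gives a loop in the quotient, and there are at most $d(G)$ loops.

Fix a splitting sequence and let $\Omega=\varprojlim VT_n$. We write $p_n$ for the image in $T_n$ of a point $p\in\Omega$.

**Lemma 3.2** *If $p,q\in\Omega$ are distinct, then $G_p\cap G_q$ is finite. Every locally finite subgroup of $G$ fixes a point of $\Omega$.*

**Proof** The first statement holds because $p_n\ne q_n$ for some $n$.

A finite group fixing a vertex of $T_n$ preserves its preimage in $T_{n+1}$, which is a subtree. So we can choose compatible fixed vertices inductively.

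Let $M$ be infinite and locally finite. A finite subgroup of $M$ of order greater than that of every edge stabilizer of $T_n$ fixes exactly one vertex of $T_n$. All larger finite subgroups fix the same vertex. So $M$ fixes exactly one vertex of each $T_n$, and these vertices are compatible. □

Let $\mathcal M$ be the set of maximal locally finite subgroups of $G$. Call a subgroup *critical* if it has the form $M\cap M'$, where $M,M'\in\mathcal M$ have no common fixed point in $\Omega$. By Lemma 3.2 a critical subgroup is finite, and $M\ne M'$.

An *anchor* for a finite subgroup $H$ is a point of $\Omega$ fixed by some $M\in\mathcal M$ that contains $H$. A pair $(v,H)$ is *tight* if $v\in\Omega$ and $H$ is a maximal locally finite subgroup of $G_v$, but $H\notin\mathcal M$. In this case no member of $\mathcal M$ containing $H$ fixes $v$. Hence $H$ fixes two points and is finite, and $v$ is not an anchor for $H$.

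A *network* is a connected cofinite $G$-graph $X$, with no loops and with finite edge stabilizers, whose vertex set is a $G$-subset of $\Omega$. Its edges are divided into two $G$-sets, the *ties* and the *links*, subject to the following conditions.

**(a)** If $e$ is a tie, with initial vertex $\iota e$ and terminal vertex $\tau e$, then $(\iota e,G_e)$ is tight and $\tau e$ is an anchor for $G_e$.

**(b)** Ties in different orbits give tight pairs in different orbits.

A link is *normal* if its stabilizer is critical or belongs to $\mathcal M$.

**Lemma 3.3** *Let $a$ be a link of a network, with stabilizer $H$. We can obtain another network by deleting $Ga$ and adding, with their ends, at most two orbits of ties together with either*

(i) *one orbit of links whose stabilizer is critical and contains $H$, or*

(ii) *at most two orbits of links whose stabilizers lie in $\mathcal M$ and contain $H$.*

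**Proof** Treat the two ends of $a$ in turn. For an end $v$, choose a maximal locally finite subgroup $H_v$ of $G_v$ containing $H$. We find $M_v\in\mathcal M$ containing $H_v$, and a point $z_v$ fixed by $M_v$ which is equal to $v$ or joined to $v$ by a tie.

If $H_v\in\mathcal M$, take $M_v=H_v$ and $z_v=v$. Otherwise $(v,H_v)$ is tight. If this pair already belongs to a tie, let $z_v$ be the other end of that tie. If not, choose an anchor $z_v$ for $H_v$ and add an orbit of ties, with a representative from $v$ to $z_v$ having stabilizer $H_v$. In both cases $M_v$ exists because $z_v$ is an anchor.

Let $u,v$ be the ends of $a$. If $M_u$ and $M_v$ have no common fixed point, join $z_u$ to $z_v$ by a link with stabilizer $M_u\cap M_v$. If they both fix $z$, join $z_u$ to $z$ by a link with stabilizer $M_u$, unless $z_u=z$, and do the same for $v$. These stabilizers are finite by Lemma 3.2. Add the orbits of these links. Now $u$ and $v$ are joined without using $Ga$, so $Ga$ may be deleted. □

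Let $Y$ be a cofinite subdivision of a network $X$. Take the vertices of $X$ as roots, and equivariantly omit one edge from each subdivided edge of $X$. This gives a rooted forest in $Y$ whose list consists of the edge stabilizers of $X$.

A *test* for $X$ consists of such a $Y$, a $G$-map $f\colon Y\to\Delta$ as in Lemma 2.1, and an equivariant map $\pi\colon V\Delta\to\Omega$ with $\pi f(v)=v$ for $v\in VX$. We call $X$ *stable* if, for every test and every factorization as in Lemma 2.1, all the $Y_i$ have the same list.

The next lemma says that a change in the list can always be charged to a link.

**Lemma 3.4** *If a network $X$ is not stable, then there is a network $X'$ with the same number of orbits of ties, whose list of link stabilizers is a sublist of a successor of the list of link stabilizers of $X$.*

**Proof** Take a test in which the list changes, and let $Y_i$ be the first graph with a different list. Contract each component of its forest to its root, and identify roots with the same image in $\Omega$. This gives a connected $G$-graph $W$ with $VX\subseteq VW\subseteq\Omega$. Its list of edge stabilizers is a successor of that of $X$, in which a term $H_0$, say, has been deleted. The ends of each edge $a$ of $X$ are joined in $W$ by a path fixed by $G_a$.

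For a finite subgroup $H$ and $v\in VW$, let $\delta(v,H)$ be the least length of an $H$-fixed path in $W$ from $v$ to an anchor for $H$. If $(v,H)$ is the pair of a tie of $X$, then $1\le\delta(v,H)<\infty$.

Choose one tie from each orbit. For its pair $(v,H)$ choose a shortest such path, with first edge $b$ and last vertex $z$. The group $G_b$ is finite and $H\le G_b\le G_v$, so $G_b=H$ by tightness. Also $v$ is the end of $b$ at which $\delta(\,\cdot\,,G_b)$ is larger. Thus $b$ determines $(v,H)$ equivariantly. By (b), the chosen edges $b$ lie in different orbits.

Replace each orbit $Gb$ by an orbit of ties, with a representative from $v$ to $z$ having stabilizer $H$. We claim that the ends of each $b$ are still joined. If not, take a counterexample with $|H|$ greatest, and then with $\delta(v,H)$ least. Consider an edge after $b$ on the chosen path. If it has been replaced, then either its stabilizer is larger than $H$, or its stabilizer is $H$ and its pair has a smaller value of $\delta$. So its ends are still joined. Hence the far end of $b$ is joined to $z$, and so to $v$, a contradiction.

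The new graph is therefore connected. Its ties have the same pairs as those of $X$. Call its other edges links. The number of orbits of edges with stabilizer conjugate to $H_0$ has dropped by one, while the number of such orbits of ties is unchanged. So $H_0$ occurs in the list of link stabilizers of $X$, and the new list of link stabilizers is a successor of the old one. Finally, delete any loops. □

**Proposition 3.5** *If there is no infinite strictly ascending chain of critical subgroups, then there is a stable network. If every such chain has at most $h$ terms, then there is a stable network with at most $(6\cdot2^h-2)d(G)$ orbits of edges.*

**Proof** Map the vertices of a Cayley graph on $d(G)$ generators equivariantly to an orbit in $\Omega$, and delete loops. This gives a network with no ties and at most $d(G)$ orbits of links. Apply Lemma 3.3 to each of these orbits, so that all links become normal.

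As long as the network is not stable, apply Lemma 3.4, and then apply Lemma 3.3 to the at most two orbits of links corresponding to the inserted terms. All links are again normal. Each step removes a term $H$ from the list of link stabilizers, and perhaps some others. It inserts at most four terms, all properly containing $H$, which we regard as the children of $H$.

If the process did not stop, König's lemma would give an infinite line of descent. After conjugating, this is a strictly ascending chain of finite subgroups. None of them lies in $\mathcal M$, so all are critical. This proves the first statement.

For the second, define the *rank* of a critical subgroup to be the greatest number of terms in a strictly ascending chain of critical subgroups beginning with it. Give weight $6\cdot2^r-4$ to an orbit of links whose stabilizer is critical of rank $r$. Give weight $1$ to every other orbit of normal links, and to every orbit of ties.

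Let $r\geq0$, and suppose that every critical subgroup containing $H$ has rank at most $r$. Then Lemma 3.3 replaces a link with stabilizer $H$ by orbits of total weight at most $6\cdot2^r-2$. So the first normal network has weight at most $(6\cdot2^h-2)d(G)$.

A step that deletes a critical term of rank $r$ adds weight at most
$$2(6\cdot2^{r-1}-2)=6\cdot2^r-4 .$$
A step that deletes a member of $\mathcal M$ adds nothing. So the total weight never increases. □

**Theorem 3.6** *Let $G$ be finitely generated. Suppose that every strictly ascending chain of finite subgroups, each the intersection of two distinct maximal locally finite subgroups, has at most $h$ terms. Then a reduced $G$-tree $T$ with finite edge stabilizers has at most $(6\cdot2^h-2)d(G)$ orbits of edges.*

**Proof** Use the constant sequence $T_n=T$, so that $\Omega=VT$. Let $X$ be the stable network of Proposition 3.5. Mapping each edge of $X$ to the geodesic between its ends gives a test with $\Delta=T$. The list does not change, and the final list is the list of edge stabilizers of $T$. So $T$ and $X$ have the same number of orbits of edges. □

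For a general splitting sequence we need tests that detect each $T_n$. Regard $ET_n$ as a subset of $ET_{n+1}$. For $p,q\in\Omega$, let $[p,q]$ be the union of the edge sets of the geodesics from $p_n$ to $q_n$. This set is linearly ordered, is fixed pointwise by $G_p\cap G_q$, and meets each orbit of edges in a finite set.

An initial segment of $[p,q]$ determines a vertex on each of these geodesics, and hence a point $m\in\Omega$. The segment is then $[p,m]$ and its complement is $[m,q]$. We say that such points $m$ lie *between* $p$ and $q$. Medians in the trees $T_n$ are compatible, so finitely many points of $\Omega$, together with their medians, span a finite tree.

Let $\Gamma$ be the complete graph on $\Omega$. A *labelled graph* is a cofinite $G$-graph with an equivariant map to $\Gamma$ taking edges to edges. A *refinement* of it is obtained by subdividing each edge equivariantly at finitely many distinct points between the labels of its ends, taken in order.

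The next lemma is a form of the Kneser finiteness argument used in [3]; compare [9].

**Lemma 3.7** *Given finitely many paths in a labelled graph, there is a refinement in which the image in $\Gamma$ of each path reduces, by cancelling backtracks, to a path whose vertices all lie between its endpoints.*

**Proof** Choose one edge from each orbit, and let $I$ be the disjoint union of the corresponding ordered sets $[p,q]$. The ordered set of any edge of the graph is identified, by translation, with one of these.

Cut the edges of each given path into *pieces*, so that it becomes an edge path in the finite tree spanned by its labels. Choose a sequence of cancellations reducing it to a geodesic in that tree. Each cancellation matches two pieces, and so gives a monotone bijection between two convex subsets of $I$. Let $\Phi$ be the finite set of these bijections and their inverses.

Each member of $\Phi$ is the restriction of an element of $G$, so the orbits of $\Phi$ on $I$ are finite. Partition $I$ into finitely many convex *blocks*, say $c$ of them, so that every piece is a union of blocks.

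Call $x,y\in I$ *parallel* if, for each word $w$ in $\Phi$, including the empty word, either $w(x)$ and $w(y)$ are both undefined or they are both defined and lie in one block. This is an equivalence relation. By induction on the length of $w$, its classes are convex. Each member of $\Phi$ maps the classes in its domain onto classes.

We claim that there are finitely many classes. Let $D\subseteq I$ be finite and $\Phi$-invariant. Call an element of $D$ *extreme* if it is the first or last element of $D$ in its block. Let $C$ be a class meeting $D$, and let $x$ be the last element of $C\cap D$.

Suppose that no $w(x)$ is extreme. Then $x$ is followed in its block by a next element $y$ of $D$. Members of $\Phi$ take consecutive elements of $D$ to consecutive elements. Induction on $w$ therefore shows that $w(x)$ and $w(y)$ are defined together, and are consecutive elements of $D$ in one block. So $y\in C$, which is a contradiction.

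Hence at most $2c$ orbits of classes meet $D$. As $D$ is arbitrary, there are at most $2c$ orbits of classes. Each of these orbits is finite, and the claim follows.

Refine the graph by cutting its edges into the classes. Matched pieces are subdivided in the same way, so all the chosen cancellations can still be made. What remains of each path is a subdivided geodesic. □

**Theorem 3.8** *Let $G$ be a finitely generated inaccessible group. Then $G$ has finite subgroups $H_1<H_2<\cdots$, with union $L$, such that for every $i$:*

(i) *$H_i$ is the intersection of two distinct maximal locally finite subgroups of $G$;*

(ii) *there is $k_i\in G$ such that $\langle H_i,k_i\rangle$ is finite, but $k_ix$ has infinite order for all but finitely many $x\in L$.*

**Proof** Take an unbounded splitting sequence. We first show that there is no stable network. Suppose that $X$ is one, with $N$ orbits of edges, and fix $n$. We will show that $T_n$ has at most $2N+1$ orbits of essential vertices, which is a contradiction.

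Choose an essential vertex $w$ of $T_n$ from each orbit. For each, choose a finite set $S_w\subseteq G_w$ with no common fixed edge. Then $w$ is the only vertex fixed by $S_w$.

Say that $p\in\Omega$ lies *over* $w$ if $p_n=w$. Since $T_n$ is minimal, it is covered by the geodesics joining the images of adjacent vertices of $X$. So, after refining $X$, we have a vertex $y_w$ whose label lies over $w$. For each $s\in S_w$ choose a path from $y_w$ to $sy_w$. Refine further by applying Lemma 3.7 to all these paths.

Let $\Delta$ be the barycentric subdivision of $\Gamma$. It has no loops or inversions, and its edge stabilizers are finite. The stabilizer of a midpoint is finite, so by Lemma 3.2 the identity of $\Omega$ extends to an equivariant map $\pi\colon V\Delta\to\Omega$. Subdividing our refinement barycentrically gives a test for $X$.

Lemma 2.1 now gives an immersion $Y_m\to\Delta$. Since $X$ is stable, the forest $F$ of $Y_m$ omits $N$ orbits of edges. As $Y_m$ is connected, $F$ has at most $N+1$ orbits of roots. We keep the name $y_w$ for the image of that vertex in $Y_m$.

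Take the images in $Y_m$ of the chosen paths from $y_w$ to $sy_w$, and cancel backtracks. The resulting paths map to reduced paths in $\Delta$. By Lemma 3.7, each of their edges maps to half of an edge of $\Gamma$ with both ends over $w$. An edge of $Y_m$ has this property for at most one vertex of $T_n$. So there are at most $N$ of our vertices $w$ for which one of these paths leaves $F$.

For any other $w$, the vertices $y_w$ and $sy_w$ lie in one component of $F$ for all $s\in S_w$. Then $S_w$ fixes the root of this component, and so the image of that root in $T_n$ is $w$. There are at most $N+1$ such $w$. This gives the bound $2N+1$.

Thus there is no stable network. By Proposition 3.5 there are critical subgroups $H_1<H_2<\cdots$, which proves (i).

Their union $L$ fixes a point $z\in\Omega$. Write $H_i=M\cap M'$, where $M,M'\in\mathcal M$ have no common fixed point. One of these groups contains an element $k_i$ that moves $z$, and $\langle H_i,k_i\rangle$ is finite.

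Choose $n$ with $k_iz_n\ne z_n$. Let $e$ be the first edge of the geodesic in $T_n$ from $z_n$ to the fixed subtree of $k_i$. If $x\in L$ is not in the finite group $G_e$, then $e$ separates the fixed subtrees of $x$ and $k_i$. So $k_ix$ fixes no vertex of $T_n$ [13, I.6.5], and has infinite order. □

## 4 Linear groups

**Theorem 4.1** *Every finitely generated subgroup $G$ of $GL_n(F)$, where $F$ is any field, is accessible. There is a number $c(n)$, depending only on $n$, such that every reduced $G$-tree with finite edge stabilizers has at most $c(n)d(G)$ orbits of edges. In positive characteristic one can take $c(n)=6\cdot4^{n^2}$.*

**Proof** Let $H_1<\dots<H_h$ be finite subgroups, each the intersection of two members of $\mathcal M$. By Theorems 3.6 and 3.8 it is enough to bound $h$ in terms of $n$, with $h\le 2n^2$ in positive characteristic. For the classical theorems used here see [15].

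**Characteristic $p$.** Enlarge $F$ so that it is algebraically closed and properly contains $k=\overline{\mathbb F}_p$. For $S\subseteq M_n(F)$, let $S^*$ be the set of $F$-linear functionals $\phi$ on $M_n(F)$ with $\phi(S)\subseteq k$. Let $S^{**}$ be the set of matrices $a$ with $\phi(a)\in k$ for all $\phi\in S^*$.

We claim that $G\cap M^{**}=M$ for every $M\in\mathcal M$. Choose a composition series of $F^n$ for $M$, and let $\rho_j$ denote the action on its $j$th factor $V_j$. Put
$$B_j=\{\,b\in\operatorname{End}V_j:\ \operatorname{tr}(b\rho_j(m))\in k\ \text{ for all }m\in M\,\}.$$

The eigenvalues of elements of $M$ lie in $k$, so $B_j$ contains the $k$-span of $\rho_j(M)$. By Burnside's theorem $\rho_j(M)$ spans $\operatorname{End}V_j$ over $F$. Since the trace form is nondegenerate, $\dim_kB_j\le\dim_F\operatorname{End}V_j$. Hence $B_j$ equals the $k$-span of $\rho_j(M)$. It is therefore a finite-dimensional $k$-algebra, and its finite subsets generate finite rings.

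Let $P$ be the set of invertible matrices that preserve the series and act on each $V_j$ by an element of $B_j$. This is a group containing $M$. It is an extension of a unipotent group by a locally finite group, and so it is locally finite. By maximality $G\cap P=M$.

Now let $a\in G\cap M^{**}$. If $\phi$ vanishes on all matrices preserving the series, then $F\phi\subseteq M^*$. So $F\phi(a)\subseteq k$, which forces $\phi(a)=0$. Thus $a$ preserves the series. The functionals $b\mapsto\operatorname{tr}(\rho_j(b)\rho_j(m))$ extend to members of $M^*$, so $\rho_j(a)\in B_j$. Hence $a\in P$, and the claim is proved.

It follows that $G\cap H_i^{**}=H_i$, and so $H_1^*\supsetneq\dots\supsetneq H_h^*$. Let $W_i$ be the space of functionals vanishing on $H_i$, and put
$$\mu_i=\dim_FW_i+\dim_F\operatorname{span}_FH_i^* .$$
Both summands are non-increasing in $i$, and $0\le\mu_i<2n^2$.

Choose a basis of $\operatorname{span}_FH_i$ from among the elements of $H_i$. Evaluation on this basis embeds $H_i^*/W_i$ in $k^t\subseteq F^t$ for some $t$. Therefore
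$$\dim_k H_i^*/W_i=\dim_F(\operatorname{span}_FH_i^*)/W_i .$$
So $\mu_i=\mu_{i+1}$ would imply $H_i^*=H_{i+1}^*$. Hence the $\mu_i$ strictly decrease, and $h\le2n^2$.

**Characteristic $0$.** We may take $F=\mathbb C$. By the Jordan–Schur theorem, a locally finite subgroup $K$ of $GL_n(\mathbb C)$ has a normal abelian subgroup of index at most $J=J(n)$. Put $m=J!$.

Let $E(K)$ be the algebra generated by the $m$th powers of the elements of $K$. It is diagonalizable, so its dimension is at most $n$. It is normalized by $K$ and increases with $K$. Let $U(K)$ be its group of units of finite order. Then $KU(K)$ is locally finite. Hence $G\cap U(M)\le M$ for $M\in\mathcal M$, and so $G\cap U(H_i)\le H_i$.

A finite abelian subgroup of $GL_n(\mathbb C)$ is generated by $n$ elements. So $G\cap U(H_i)$ has index at most $Jm^n$ in $H_i$. Thus at most $1+\log_2(Jm^n)$ of the $H_i$ have the same algebra $E(H_i)$, and $h\le n(1+\log_2(Jm^n))$. □

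Part (ii) of Theorem 3.8 gives a criterion that does not mention matrices. A group is *equationally Noetherian* if every system of equations over it, with coefficients and in finitely many variables, is equivalent to a finite subsystem.

**Corollary 4.2** *A finitely generated equationally Noetherian group whose elements of finite order have bounded order is accessible.*

**Proof** Suppose that the group is inaccessible and that every finite order divides $N$. With $L$ as in Theorem 3.8, consider the equations $(tx)^N=1$ in the variable $t$, one for each $x\in L$. The element $k_i$ satisfies those with $x\in H_i$, but not all of them. So no finite subsystem is equivalent to the whole. □

We do not know whether the bound on the orders of elements can be dropped.

## 5 Examples

We first prove the converse of Theorem 2.2.

**Theorem 5.1** *Let $d\ge2$, and let $l_1,\dots,l_m$ be non-negative integers with $\sum2^{-l_i}\le d-1$. Then some non-free $d$-generator group acts on a reduced tree with $m$ orbits of edges, whose stabilizers have orders $2^{l_1},\dots,2^{l_m}$, and hence lengths $l_1,\dots,l_m$.*

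**Proof** Put $N=1+\max l_i$. We use graphs of finite groups whose underlying graph is a path and whose vertex groups have order divisible by $2^N$. Begin with $d$ cyclic vertex groups of order $2^N$ and $d-1$ trivial edge groups.

Suppose that an edge group $E$ of order $2^j<2^{N-1}$ joins vertex groups $V$ and $V'$. By Sylow theory there are $A\le V$ and $B\le V'$ containing $E$ with index $2$. The group $A*_EB$ has a normal infinite cyclic subgroup $C$ of finite index. Let $W$ be the quotient of $A*_EB$ by the subgroup of index $2^N$ in $C$. Then $W$ is finite, its order is divisible by $2^N$, and it is generated by embedded copies of $A$ and $B$.

We *split* the edge by replacing $V*_EV'$ with $V*_AW*_BV'$. The new fundamental group is a quotient of the old one, so it is still generated by $d$ elements.

For $j=0,1,\dots,N-1$ in turn, reserve one edge with group of order $2^j$ for each $i$ with $l_i=j$. If $j<N-1$, split all the other edges with groups of that order. The number of edges available at stage $j$ is
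$$2^j\Bigl(d-1-\sum_{l_i<j}2^{-l_i}\Bigr),$$
which is enough. Finally, contract the edges that were not reserved. Every edge group is a proper subgroup of the adjacent vertex groups, so the tree is reduced. □

Take $h\geq 1$, $m=(d-1)2^{h-1}$ and all $l_i=h-1$. No edges are contracted, so the vertex groups are finite. The maximal locally finite subgroups are then vertex stabilizers, and any two of them meet inside an edge stabilizer of order $2^{h-1}$. So the hypothesis of Theorem 3.6 holds. The bound in that theorem is therefore best possible up to an absolute constant factor. We have not determined the best constant.

Our last example shows that the isomorphism type of $L$ in Theorem 3.8 cannot be restricted. It follows the pattern of Dunwoody's group [4], with different vertex groups.

We use a theorem of Ol'shanskii [12, Theorems 1 and 2], in the form stated in [11, Section 1]. Let $B$ be a non-elementary subgroup of a hyperbolic group $V$. Suppose that the largest finite subgroup of $V$ normalized by $B$ is central in $V$. Let $Q\subseteq V$ be finite. Then there is a homomorphism $\phi$ from $V$ onto an infinite group $A$ such that:

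- $\phi(B)=A$, and $\phi$ is injective on $Q$;
- elements of $Q$ are conjugate in $V$ if their images are conjugate in $A$;
- $C_A(\phi(q))=\phi(C_V(q))$ for all $q\in Q$;
- every element of finite order in $A$ is the image of an element of finite order.

**Theorem 5.2** *Every countably infinite locally finite group $L$ embeds in a finitely generated inaccessible group all of whose finite subgroups are isomorphic to subgroups of $L$.*

**Proof** An infinite locally finite group has an infinite abelian subgroup [6]. So $L$ has finite abelian subgroups $1=H_0<H_1<\cdots$ with all indices at least $3$. Let $L_0$ be their union. Let $K_i$ be a new copy of $H_{i+1}$, containing $H_i$.

Fix $i\ge1$, and put
$$Z=H_{i-1},\qquad V=K_{i-1}*_ZK_i,\qquad B=\langle K_{i-1},H_i\rangle .$$
The group $V$ is virtually free, $Z$ is central, and $B$ is non-elementary. A finite subgroup normalized by $B$ fixes the minimal $B$-subtree of the Bass–Serre tree, and so lies in $Z$. Ol'shanskii's theorem, with $Q=K_{i-1}\cup K_i$, gives an infinite quotient $A_i$ of $V$. It contains $K_{i-1}$ and $K_i$, and is generated by $K_{i-1}$ and $H_i$.

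We check that every finite subgroup $S$ of $A_i$ is conjugate into $K_{i-1}$ or $K_i$. We may assume that $Z<S$. For $s\in S-Z$, the centralizer $C(s)$ is a conjugate of $K_{i-1}$ or $K_i$. Distinct elements of $C(s)$ are not conjugate in $A_i$, because both factors embed in the abelianization of $V$. It follows that the groups $(S\cap C(s))/Z$ are malnormal in $S/Z$ and partition it.

The conjugates of a nontrivial malnormal subgroup of $S/Z$ contain at least $|S/Z|/2$ nontrivial elements. So the groups of the partition are all conjugate. A finite group is not the union of the conjugates of a proper subgroup, and hence $S\le C(s)$.

Now let
$$P=A_1*_{K_1}A_2*_{K_2}A_3*_{K_3}\cdots .$$
This group contains $L_0$ and is generated by $K_0$ and $L_0$. By [7], $L$ embeds in a finitely generated group $R$ that is an HNN extension of the free product of $L$ with a free group. Every finite subgroup of $R$ is conjugate into $L$. The group $G=P*_{L_0}R$ is finitely generated, and all its finite subgroups embed in $L$.

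Suppose that $G$ acts minimally on a tree with finite edge stabilizers. For large $n$, the groups $H_i$ with $i\geq n$ each fix exactly one vertex, and it is the same vertex $v$ for all of them. Then $K_i$ fixes $v$ for $i\ge n$. Hence so do $A_{n+1}$ and $A_{n+2}$.

But $G$ is an amalgam over the finite group $K_{n+1}$, with the infinite groups $A_{n+1}$ and $A_{n+2}$ in different factors. So $G_v$ fixes no vertex of the tree of this amalgam, and therefore has more than one end. Thus $G$ is inaccessible. □
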